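\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}

\title{Restricted dualities for graphs with no odd clique minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cF$ be a finite set of connected graphs, and call a graph $\cF$-free if it receives no homomorphism from a member of $\cF$. Ne\v{s}et\v{r}il and Ossona de Mendez proved in 2006 that all $\cF$-free graphs with no $K_t$-minor have a homomorphism to a single finite $\cF$-free graph.

We settle the question whether this theorem extends to odd minors. The extension is false for every $t\ge 4$, and we give a finite criterion that describes exactly the sets $\cF$ for which it is true for all $t$. Cliques satisfy the criterion, while no core with an even hole does. In particular, all graphs with no odd $K_t$-minor have a homomorphism to one finite $K_t$-free graph, so this relaxation of the Odd Hadwiger conjecture holds although the conjecture itself is false.

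The proof rests on a partition of odd $K_t$-minor free graphs into connected parts, each of which is a bipartite graph or a union of few shortest paths.
\end{abstract}

\maketitle

\section{Introduction}

\textbf{Preliminaries and Notation.} Graphs are finite and simple, and may be empty. A set of vertices is \emph{connected} if it induces a connected subgraph, and two disjoint sets are \emph{adjacent} if some edge joins them. We identify components with their vertex sets. A \emph{hole} is an induced cycle of length at least $4$.

We write $G\to H$ if there is a homomorphism from $G$ to $H$. A \emph{core} is a graph all of whose endomorphisms are automorphisms. For a set $\cF$ of graphs, $\cF\to G$ means that $F\to G$ for some $F\in\cF$; if this fails, then $G$ is \emph{$\cF$-free}. A \emph{dual} of $\cF$ on a class $\mathcal C$ is an $\cF$-free graph $D$ such that $G\to D$ for all $\cF$-free $G\in\mathcal C$. The graph $D$ need not belong to $\mathcal C$. The class \emph{has all restricted dualities} if every finite set of connected graphs has a dual on it.

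A \emph{$K_t$-expansion} in a graph consists of $t$ disjoint trees together with one \emph{joining edge} between each two of them. It is \emph{odd} if its vertices can be $2$-colored so that the joining edges are exactly its monochromatic edges. A graph has an \emph{(odd) $K_t$-minor} if it contains an (odd) $K_t$-expansion. We denote by $\cO_t$ the class of graphs with no odd $K_t$-minor. Thus $\cO_3$ is the class of bipartite graphs.

A \emph{base} of a graph $G$ is a non-empty set $B\subseteq V(G)$ such that $G[B]$ is bipartite and every component of $G-B$ has at most one neighbor in $B$. For example, every single vertex forms a base. Given a base, we can partition $V(G)$ into \emph{pieces} $V_b$, $b\in B$, such that $b\in V_b$ and every edge between different pieces has both ends in $B$. \medskip

A dual of $\cF$ on $\mathcal C$ is a coloring theorem with finitely many obstructions: a graph $G\in\mathcal C$ satisfies $G\to D$ if and only if it is $\cF$-free. For instance, the Clebsch graph is a dual of the triangle on planar graphs~\cite{naserasr}, and even on $K_5$-minor free graphs~\cite{nns}. H\"aggkvist and Hell~\cite{hh} showed that classes of bounded degree have all restricted dualities. For excluded minors, Ne\v{s}et\v{r}il and Ossona de Mendez first treated the case that $\cF$ consists of a clique~\cite{folding}, and then proved the following.

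\begin{theorem}[\cite{treedepth}]\label{thm:nom}
For every $t$, the class of $K_t$-minor free graphs has all restricted dualities.
\end{theorem}

They later extended this to all classes of bounded expansion~\cite{grad}, and showed that bounded expansion is also necessary for classes closed under subdividing edges~\cite{fo}. Neither result applies to $\cO_t$ for $t\ge3$, since this class contains all bipartite graphs and is not closed under subdivision. This leaves the following question, which to the best of our knowledge goes back to Naserasr, Nigussie and \v{S}krekovski~\cite{nns}.

\begin{problem}\label{prob}
Does Theorem~\ref{thm:nom} extend to odd minors? That is, does $\cO_t$ have all restricted dualities for every $t$?
\end{problem}

There are reasons to expect a positive answer. Bipartite graphs trivially have all restricted dualities, and graphs in $\cO_t$ decompose into parts that exclude a minor or are close to bipartite~\cite{dhk,geelen}. Moreover, a conjecture of Guenin~\cite{guenin} would provide explicit duals of all odd cycles on $\cO_5$.

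We show that the answer is nevertheless negative, and that one simple construction is the only obstruction. Let $J$ be a graph, let $A\subseteq V(J)$, let $B$ be a base of $J-A$, and let $S\subseteq E(J[B])$. Take two copies of $J$ and identify them along $A$, so that each vertex $v\notin A$ has two copies $v_0$ and $v_1$. For every $uv\in S$, replace the edges $u_0v_0,u_1v_1$ by $u_0v_1,u_1v_0$. We call the resulting graph $J'$ the \emph{twist} of $J$ along $(A,B,S)$. Forgetting the indices gives a homomorphism $J'\to J$, the \emph{projection}.

\begin{theorem}\label{thm:main}
Let $p\ge 2$, and let $\cF$ be a finite set of connected graphs with at most $p$ vertices each. The following are equivalent.
\begin{enumerate}
\item $\cF$ has a dual on $\cO_t$ for every $t$.
\item $\cF$ has a dual on $\cO_{p+1}$.
\item If $J$ has at most $p$ vertices and $\cF\to J$, then $\cF\to J'$ for every twist $J'$ of $J$.
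\end{enumerate}
\end{theorem}

Condition (3) concerns only graphs with at most $2p$ vertices, so (1) is decidable. In many cases the outcome can be read off from the holes of the members of $\cF$.

\begin{corollary}\label{cor:holes}
Let $\cF$ be a finite set of connected graphs.
\begin{enumerate}
\item If each member of $\cF$ has no hole of length other than $5$, or is an odd cycle, then $\cF$ has a dual on $\cO_t$ for every $t$.
\item If some $F\in\cF$ is a core with an even hole, and no other member of $\cF$ has a homomorphism to $F$, then $\cF$ has no dual on $\cO_t$ for any $t\ge |V(F)|-1$.
\end{enumerate}
\end{corollary}

In particular, for all $k$ and $t$, the $K_k$-free graphs in $\cO_t$ have a homomorphism to one finite $K_k$-free graph. For $k=t$ this applies to the entire class $\cO_t$. The Odd Hadwiger conjecture of Gerards and Seymour asserted that the target can then be taken to be $K_{t-1}$. It was disproved by K\"uhn, Sauermann, Steiner and Wigderson~\cite{kssw}.

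Theorem~\ref{thm:main} does not characterize the sets $\cF$ with a dual on $\cO_t$ when $t\le p$. Its proof does, however, answer Problem~\ref{prob} for each individual value of $t$. Table~\ref{table} compares the outcome with the earlier results.

\begin{theorem}\label{thm:four}
The class $\cO_t$ has all restricted dualities if and only if $t\le 3$.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|l l l|}
\hline
 & class & sets $\cF$ with a dual\\
\hline\hline
H\"aggkvist and Hell~\cite{hh} & bounded degree & all\\
Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{treedepth} & no $K_t$-minor & all\\
Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{grad} & bounded expansion & all\\
\hline
Theorem~\ref{thm:four} & $\cO_t$, $t\ge4$ & not all\\
Theorem~\ref{thm:main} & $\cO_t$, $t>p$ & exactly those with (3)\\
\hline
\end{tabular}
\medskip
\caption{Duals of finite sets $\cF$ of connected graphs with at most $p$ vertices each.}\label{table}
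\end{table}

The necessity of condition (3) comes from a random construction of large girth. For its sufficiency we partition a graph in $\cO_t$ into connected parts (Theorem~\ref{thm:decomposition}). The greedy scheme that we use was developed for $K_t$-minor free graphs by van den Heuvel et al.~\cite{heuvel} and van den Heuvel and Wood~\cite{hw}. Steiner~\cite{steiner} applied it to odd minors, with parts spanned by connected bipartite graphs. Our partition has the additional feature that its bipartite parts are bases of the remaining graph. From it we obtain a coloring in which any $p$ color classes can be eliminated by removing bases in a bounded number of rounds. This coloring takes over the role of the low tree-depth colorings in~\cite{treedepth}.

\section{Proof of Theorem~\ref{thm:main}}

We start with the necessity of (3). The first lemma is a form of the sparse incomparability lemma of Ne\v{s}et\v{r}il and R\"odl~\cite{nr}, and we include the standard proof.

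\begin{lemma}\label{lem:sparse}
Let $Y$ be a graph and let $M,p\ge1$ be integers. There are a graph $U$ with no cycle of length at most $p$ and a homomorphism $\pi:U\to Y$ with the following property. Whenever each fiber $\pi^{-1}(y)$ is partitioned into at most $M$ classes, one can choose a non-empty class $Z_y$ in each fiber such that $Z_y$ and $Z_{y'}$ are adjacent for all $yy'\in E(Y)$.
\end{lemma}

\begin{proof}
Take fibers of a large size $n$. Join each pair of vertices lying over an edge of $Y$ independently with probability $n^{-1+1/(2p)}$. The expected number of cycles of length at most $p$ is $O(\sqrt n)$. There are at most $|E(Y)|4^n$ pairs of sets of size at least $n/M$ that lie in the fibers of two adjacent vertices. By Chernoff's bound, the probability that at most $n$ edges join such a pair is $\exp(-\Omega(n^{1+1/(2p)}))$. So in some outcome there are at most $n$ short cycles, and every such pair is joined by more than $n$ edges. Delete an edge from each short cycle to obtain $U$. We may then let $Z_y$ be a largest class in its fiber.
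\end{proof}

\begin{lemma}\label{lem:obstruction}
Let $\cF$ be a finite set of graphs, and let $J'$ be the twist of a graph $J$ along $(A,B,S)$. Suppose that $\cF\to J$ and that $J'$ is $\cF$-free. Let $V_b$, $b\in B$, be the pieces of $J-A$, and let $s\ge3$ be such that no $J[V_b]$ has a $K_s$-minor. Then $\cF$ has no dual on $\cO_{|A|+s}$.
\end{lemma}

\begin{proof}
Suppose that $D$ is a dual, and let $p$ bound the orders of the members of $\cF$. Apply Lemma~\ref{lem:sparse} with $Y=J[B]$ and $M=(|V(D)|+1)^{|V(J)|}$. Construct a graph $G$ from the disjoint union of $U$ and $J[A]$ as follows. For every $u\in V(U)$ add a copy $G_u$ of $J[V_{\pi(u)}]$, in which $u$ itself is the copy of $\pi(u)$ and all other vertices are new. Give each vertex of $G_u$ the same neighbors in $A$ as its original has in $J$.

We first show that $G\in\cO_{|A|+s}$. Otherwise, after discarding the trees that meet $A$, we find an odd $K_s$-expansion in $G-A$. Note that in $G-A$, the only vertex of $G_u$ that can have neighbors outside $G_u$ is $u$. Suppose that one of the trees avoids $U$, and hence lies in some $G_u-u$. Then all the trees meet $G_u$, and those not containing $u$ lie in $G_u-u$. Their intersections with $G_u$ form a $K_s$-expansion in $G_u$, contrary to our assumption. So every tree meets $U$, and therefore a tree that meets $G_u$ contains $u$. It follows that all joining edges belong to $U$, and that each tree intersects $U$ in a subtree. Thus $U$ contains an odd $K_s$-expansion. This is impossible, as $s\ge3$ and $U$ has a homomorphism to the bipartite graph $J[B]$.

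Next we show that $G$ is $\cF$-free. Let $W\subseteq V(G)$ with $|W|\le p$, and let $W_0$ be the set of all $u\in V(U)$ such that $G_u$ meets $W$. Then $U[W_0]$ is a forest. Hence there is a map $\sigma:W_0\to\Z_2$ such that an edge $uu'$ of this forest satisfies $\sigma(u)\ne\sigma(u')$ exactly when $\pi(u)\pi(u')\in S$. Fixing the vertices of $A$ and sending the copy of $v$ in $G_u$ to $v_{\sigma(u)}$ gives a homomorphism $G[W]\to J'$. Since $J'$ is $\cF$-free, so is $G$.

Consequently there is a homomorphism $f:G\to D$. For $u\in\pi^{-1}(b)$, the restriction of $f$ to $G_u$ defines a map $V_b\to V(D)$. Partition each fiber according to these maps, choose classes $Z_b$ as in Lemma~\ref{lem:sparse}, and let $f_b$ be the map belonging to $Z_b$. Let $h:V(J)\to V(D)$ agree with $f$ on $A$ and with $f_b$ on each $V_b$. Then $h$ preserves the edges of $J[A\cup V_b]$ because $Z_b\neq\emptyset$, and it preserves each edge $bb'$ of $J[B]$ because $Z_b$ and $Z_{b'}$ are adjacent. There are no other edges in $J$. Thus $\cF\to J\to D$, a contradiction.
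\end{proof}

We turn to the sufficiency of (3). The only fact about odd minors that we need is the following theorem of Geelen, Gerards, Reed, Seymour and Vetta.

\begin{theorem}[\cite{geelen}]\label{thm:block}
For every $t\ge 3$ there is an integer $m>8t$ with the following property. Let $G\in\cO_t$, and let $Q_1,\dots,Q_m\subseteq V(G)$ be disjoint, connected and pairwise adjacent. Then there are a set $X\subseteq V(G)$ with $|X|<8t$ and a bipartite block of $G-X$ that meets every $Q_j$ disjoint from $X$.
\end{theorem}

Our decomposition builds a clique minor from shortest paths. Whenever this minor becomes large, we remove a bipartite block, which separates the rest of the graph from most of the earlier parts.

\begin{theorem}\label{thm:decomposition}
For every $t\ge3$ there is an integer $k\ge 1$ such that the vertex set of every $G\in\cO_t$ has a partition into non-empty connected sets $P_1,\dots,P_\ell$ with the following properties. Let $C_i$ be the component of $G-(P_1\cup\dots\cup P_{i-1})$ containing $P_i$. Then for every $i$:
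\begin{enumerate}
\item At most $k$ of the sets $P_1,\dots,P_{i-1}$ are adjacent to $C_i$.
\item The set $P_i$ is a base of $G[C_i]$, or it is the union of at most $k$ shortest paths of $G[C_i]$ that start at a common vertex $r_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $m$ from Theorem~\ref{thm:block}, and put $b=8t$ and $k=2b+m$. Call a list $Q_1,\dots,Q_q$ of disjoint connected sets \emph{good} if $q\le b+m$ and every $Q_j$ with $j>b$ is adjacent to all of $Q_1,\dots,Q_{j-1}$. Every list of length at most $b$ is good, and so is every sublist of a good list.

We choose the parts successively. We maintain (1) and (2), as well as the following invariant: for every component $C$ of the subgraph induced by the uncovered vertices, the parts adjacent to $C$ form a good list in their order of creation. Suppose that such a component $C$ remains, and let $Q_1,\dots,Q_q$ be its list. We shall add parts inside $C$, which does not affect the lists of the other components.

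Suppose first that $q<b+m$. Pick $r\in C$, and for each $j$ pick a shortest path in $G[C]$ from $r$ to a vertex with a neighbor in $Q_j$. Let the next part $P$ be the union of these paths, or $\{r\}$ if $q=0$. Then (1) and (2) hold for $P$. The list $Q_1,\dots,Q_q,P$ is good, and the list of each component of $G[C]-P$ is a sublist of it.

Now suppose that $q=b+m$. Apply Theorem~\ref{thm:block} to $Q_{b+1},\dots,Q_{b+m}$. We obtain a set $X$ with $|X|<b$ and the vertex set $B$ of a bipartite block of $G-X$. Every path in $G-X$ with both ends in $B$ stays in $B$. Hence each component $K$ of $G-(X\cup B)$ has at most one neighbor in $B$, and its neighborhood $N(K)$ in $G$ has size at most $b$.

\medskip
$(\ast)$ If $K$ is a component of $G-(X\cup B)$ and $Q_j$ meets $K\cup N(K)$, then $Q_j$ meets $N(K)$.

\begin{proof}[Proof of $(\ast)$]
Otherwise $Q_j\subseteq K$, since $Q_j$ is connected. Each of $Q_{b+1},\dots,Q_{b+m}$ is equal or adjacent to $Q_j$, and thus meets $K\cup N(K)$. Each of them also meets $X\cup B$, so by connectivity it meets $N(K)$. This gives $m\le|N(K)|\le b$, a contradiction.
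\end{proof}

We now add the vertices of $X\cap C$ as singleton parts. After that, for every component $C'$ of $G[C]-X$ that meets $B$, we add the part $C'\cap B$. By the properties of $B$ noted above, $C'\cap B$ is connected and is a base of $G[C']$. Since singletons are bases too, (2) holds for all the new parts. So does (1), because the earlier parts in question are among $Q_1,\dots,Q_q$ and the fewer than $b$ new singletons.

Let $C''$ be a component of $G[C]-(X\cup B)$, and let $K$ be the component of $G-(X\cup B)$ containing it. Every part adjacent to $C''$ meets $N(K)$. For the old parts this follows from $(\ast)$, and for the new parts it holds because they lie in $X\cup B$. So at most $b$ parts are adjacent to $C''$, and the invariant is restored. As $q>b$, this also shows that $C''\ne C$, so at least one part has been added.

In both cases the number of uncovered vertices decreases, and the process ends with the required partition.
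\end{proof}

We define the \emph{depth} of a graph recursively. The empty graph has depth $0$. The depth of a disconnected graph is the maximum depth of its components. The depth of a non-empty connected graph $G$ is one plus the minimum depth of $G-B$ over all bases $B$ of $G$. Since single vertices are bases, the depth of a graph $G$ exceeds that of $G-v$ by at most one, for every vertex $v$.

In the next lemma we color by distances modulo $p+1$, as Pilipczuk and Siebertz~\cite{ps} do for centered colorings.

\begin{lemma}\label{lem:coloring}
For all $t\ge3$ and $p\ge1$ there are integers $c$ and $d$ such that every $G\in\cO_t$ has a (not necessarily proper) coloring with $c$ colors in which any $p$ color classes induce a graph of depth at most $d$.
\end{lemma}

\begin{proof}
Take the partition from Theorem~\ref{thm:decomposition}, and choose $r_i\in P_i$ arbitrarily if $P_i$ is a base of $G[C_i]$. Form a digraph on $\{1,\dots,\ell\}$ with an arc from $i$ to $j$ if $j<i$ and $P_j$ is adjacent to $C_i$. Such an arc implies $C_i\subseteq C_j$. Let $R(i)$ be the set of indices that can be reached from $i$ along at most $p$ arcs, including $i$. Then $|R(i)|\le c_0:=1+k+\dots+k^p$. Coloring the indices greedily in increasing order, we obtain a coloring $\gamma$ with $c_0$ colors such that $\gamma(i)\ne\gamma(j)$ for all $j\in R(i)\setminus\{i\}$.

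In fact $\gamma$ is injective on each $R(i)$. To see this, let $j<j'$ belong to $R(i)$. A directed path of length at most $p$ from $i$ to $j$ contains an arc from some $a\ge j'$ to some $a'<j'$. Both $C_a$ and $C_{j'}$ contain $C_i$, so $C_a\subseteq C_{j'}$. Hence there is also an arc from $j'$ to $a'$, and thus $j\in R(j')$.

For $v\in C_j$, let $\lambda_j(v)$ be the distance from $r_j$ to $v$ in $G[C_j]$, reduced modulo $p+1$. Give each vertex $v\in P_i$ the color
\[
\kappa(v)=\Big(\gamma(i),\ \big\{(\gamma(j),\lambda_j(v)) : j\in R(i)\big\}\Big).
\]
The number of possible colors depends only on $k$ and $p$. We prove the following statement by induction on $q$; with $q=p$ it gives the lemma for $d=kp^2$.

\medskip
\emph{If $\kappa$ takes at most $p$ values on $W\subseteq V(G)$, and its first coordinate takes at most $q$ values on $W$, then $G[W]$ has depth at most $kpq$.}
\medskip

We may assume that $W$ is non-empty and connected. Let $I$ be the set of indices of the parts meeting $W$, and let $j=\min I$. Then $W\subseteq C_j$. For $i\in I\setminus\{j\}$, some edge of $G[W]$ leaves $C_i$, so there is an arc from $i$ to a smaller element of $I$. Therefore every $i\in I$ is joined to $j$ by a directed path inside $I$. This path has at most $p$ vertices, since otherwise its first $p+1$ vertices would lie in $R(i)$ and have distinct values of $\gamma$. Thus $j\in R(i)$ for all $i\in I$. In particular $\gamma(i)\neq\gamma(j)$ for $i\in I\setminus\{j\}$, and by induction $G[W\setminus P_j]$ has depth at most $kp(q-1)$.

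If $P_j$ is a base of $G[C_j]$, then $W\cap P_j$ is a base of $G[W]$, and we are done. Otherwise $P_j$ is a union of at most $k$ shortest paths starting at $r_j$. For $v\in W$, the color $\kappa(v)$ contains exactly one pair with first entry $\gamma(j)$, so it determines $\lambda_j(v)$. Hence $\lambda_j$ misses a residue on $W$. The distances in $G[C_j]$ from $r_j$ to the vertices of the connected set $W$ form an interval of integers, which therefore has at most $p$ elements. It follows that $|W\cap P_j|\le kp$, and deleting these vertices one at a time completes the induction.
\end{proof}

It remains to treat graphs of bounded depth. For the induction we work with \emph{$\Sigma$-labeled} graphs, in which every vertex carries a label from a finite set $\Sigma$. Homomorphisms between labeled graphs must preserve labels, and twists inherit labels through the projection. An \emph{iterated twist} of a graph is the result of a finite, possibly empty, sequence of twists. We need two preparatory lemmas. The first is a version of the duality theorem for trees of Ne\v{s}et\v{r}il and Tardif~\cite{nt}.

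\begin{lemma}\label{lem:trees}
For all $\Sigma$ and $p\ge 1$ there is an integer $N$ such that every $\Sigma$-labeled bipartite graph $X$ has a homomorphism to a $\Sigma$-labeled bipartite graph $Y$ with at most $N$ vertices and the following property: if $T$ is a $\Sigma$-labeled forest with at most $p$ vertices and $T\to Y$, then $T\to X$.
\end{lemma}

\begin{proof}
Fix a bipartition of $X$. For $v\in V(X)$, let $\theta(v)$ be the set of rooted labeled trees with at most $p$ vertices, up to isomorphism, that have a homomorphism to $X$ sending the root to $v$. Obtain $Y$ by identifying vertices that lie on the same side and have the same set $\theta(v)$. Such vertices have the same label, and $Y$ is bipartite and of bounded order.

Let $T$ be a tree with at most $p$ vertices and root $r$, and let $\varphi:T\to Y$. We show by induction on $|V(T)|$ that $T\in\theta(v)$ for all $v$ in the class $\varphi(r)$, which proves the lemma. This is clear if $T$ has one vertex. If $r$ has degree at least $2$, then $T$ is a union of two smaller trees that share only $r$, and we apply induction to both. Finally, let $r$ have a unique neighbor $r'$. Some edge $uu'$ of $X$ has $u\in\varphi(r)$ and $u'\in\varphi(r')$. By induction the tree $T-r$ with root $r'$ belongs to $\theta(u')$, and so $T\in\theta(u)=\theta(v)$.
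\end{proof}

\begin{lemma}\label{lem:twisting}
Let $H$ be a labeled graph and let $Y$ be an induced subgraph of $H$.
\begin{enumerate}
\item Let $Y^*$ be an iterated twist of $Y$, with projection $\rho:Y^*\to Y$. In $H$, replace $Y$ by $Y^*$ and join each vertex $y$ of $Y^*$ to the neighbors of $\rho(y)$ outside $Y$. The result is an iterated twist of $H$.
\item Suppose that $V(Y)$ is a base of $H$ with pieces $V_y$, and let $p\ge1$. Then there are a graph $U$ with no cycle of length at most $p$ and a homomorphism $\rho:U\to Y$ such that attaching a copy of $H[V_{\rho(u)}]$ at each vertex $u$ of $U$, with $u$ as the copy of $\rho(u)$, gives an iterated twist of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), perform the same twists in $H$, each time adding $V(H)\setminus V(Y)$ to the set $A$.

For (2) we use a folklore argument on double covers. Twisting $H$ along $(\emptyset,V(Y),S)$ replaces $Y$ by a double cover $Y_S$ and attaches a copy of the corresponding piece at each vertex of $Y_S$. The set $V(Y_S)$ is again a base, so we may repeat this. Suppose that $Y$ has girth $g\le p$ and has $n$ cycles of length $g$. Then $Y_S$ has no shorter cycle, and its $g$-cycles project onto $g$-cycles of $Y$. A $g$-cycle of $Y$ is the projection of two $g$-cycles if it has an even number of edges in $S$, and of none otherwise. So the number of $g$-cycles of $Y_S$ has average $n$ over all choices of $S$, and equals $2n$ for $S=\emptyset$. For some $S$ it is therefore less than $n$. After finitely many repetitions no cycle of length at most $p$ remains.
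\end{proof}

The next lemma says that a graph of bounded depth has a small homomorphic target which, after twisting, maps back to it locally.

\begin{lemma}\label{lem:depth}
For all $d\ge0$, $p\ge1$ and $\Sigma$ there is an integer $N$ with the following property. For every $\Sigma$-labeled graph $G$ of depth at most $d$ there are a $\Sigma$-labeled graph $H$ with at most $N$ vertices and an iterated twist $H^*$ of $H$ such that $G\to H$, and $H^*[W]\to G$ for every $W\subseteq V(H^*)$ with $|W|\le p$.
\end{lemma}

\begin{proof}
We use induction on $d$, for all $\Sigma$ simultaneously. If $G$ is empty, let $H$ be empty. Otherwise, by choosing a suitable base in each component, we obtain a base $B$ of $G$ such that $G-B$ has depth at most $d-1$. Let $V_b$, $b\in B$, be the pieces, and put $G_b=G[V_b\setminus\{b\}]$. This is a union of components of $G-B$, so it has depth at most $d-1$. \emph{Mark} the neighbors of $b$ in $G_b$, so that $G_b$ becomes $(\Sigma\times\{0,1\})$-labeled. Let $H_b$ and $H_b^*$ be given by induction.

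The \emph{type} of $b$ consists of the label of $b$, the isomorphism class of $H_b$, and the set of isomorphism classes of labeled graphs with at most $p$ vertices that have a homomorphism to $G_b$. The number of types is bounded in terms of $d$, $p$ and $\Sigma$. For each type $\tau$ that occurs, choose one vertex $b$ of this type and put $H_\tau=H_b$ and $H_\tau^*=H_b^*$. Then for \emph{every} $b$ of type $\tau$ we have $G_b\to H_\tau$, and each subgraph of $H_\tau^*$ with at most $p$ vertices has a homomorphism to $G_b$.

Label $G[B]$ by types, and let $Y$ be the graph given by Lemma~\ref{lem:trees}. To construct $H$, add for each vertex $y$ of $Y$, say of type $\tau$, a new copy of $H_\tau$, and join $y$ to the marked vertices of this copy. All vertices of $H$ have a natural label in $\Sigma$. The order of $H$ is bounded, and the homomorphisms $G[B]\to Y$ and $G_b\to H_\tau$ combine to a homomorphism $G\to H$.

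The set $V(Y)$ is a base of $H$. Apply Lemma~\ref{lem:twisting}(2) to it, and then apply Lemma~\ref{lem:twisting}(1) to each copy of each $H_\tau$ in turn. This yields an iterated twist $H^*$ of $H$ of the following form. It contains a graph $U$, labeled by types, such that $U\to Y$ and $U$ has no cycle of length at most $p$. Besides $U$ it has, for each $u\in V(U)$ of type $\tau$, a copy $L_u$ of $H_\tau^*$ whose marked vertices are joined to $u$.

Let $W\subseteq V(H^*)$ with $|W|\le p$, and let $W_0$ be the set of all $u\in V(U)$ such that $W$ meets $\{u\}\cup V(L_u)$. Then $U[W_0]$ is a forest with at most $p$ vertices. By Lemma~\ref{lem:trees} there is a homomorphism $\psi:U[W_0]\to G[B]$ that preserves types. For each $u\in W_0$, the subgraph of $L_u$ induced by $W$ has a homomorphism to $G_{\psi(u)}$. It preserves marks, so it sends neighbors of $u$ to neighbors of $\psi(u)$. Together with $\psi$, these maps give $H^*[W]\to G$.
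\end{proof}

We can now put the pieces together. The last step is the folding argument of~\cite{folding,treedepth}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2). Suppose that (3) fails for the twist $J'$ of $J$ along $(A,B,S)$. Then $S\neq\emptyset$, as otherwise $J$ is a subgraph of $J'$. Hence $|A|\le p-2$. Put $s=p+1-|A|\ge3$. Every piece of $J-A$ has fewer than $s$ vertices, so Lemma~\ref{lem:obstruction} shows that (2) fails. Thus (2) implies (3).

Now assume (3). We first observe that (3) then holds for graphs $J$ of any order. Let $\cF\to J$ and let $J'$ be the twist of $J$ along $(A,B,S)$. Choose an induced subgraph $J_0$ of $J$ with at most $p$ vertices such that $\cF\to J_0$. If $J_0$ avoids $B$, then $J'$ contains a copy of $J_0$. Otherwise $B\cap V(J_0)$ is a base of $J_0-A$, and $J'$ contains the twist of $J_0$ along $(A\cap V(J_0),B\cap V(J_0),S\cap E(J_0))$. In both cases $\cF\to J'$.

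To prove (1) we may assume $t\ge3$. Take $c$ and $d$ from Lemma~\ref{lem:coloring}, where we may assume $c\ge p$, and take $N\ge1$ from Lemma~\ref{lem:depth} with $|\Sigma|=1$. Let $G\in\cO_t$ be $\cF$-free, and let $\kappa$ be its coloring from Lemma~\ref{lem:coloring}. For a set $I$ of $p$ colors, let $G_I$ be the subgraph induced by the vertices with a color in $I$. Lemma~\ref{lem:depth} provides a homomorphism $f_I:G_I\to H_I$ with $|V(H_I)|\le N$ and an iterated twist $H_I^*$ of $H_I$. If $\cF\to H_I$, then $\cF\to H_I^*$ by our observation, and so $\cF\to G_I$ because the members of $\cF$ have at most $p$ vertices. Hence each $H_I$ is $\cF$-free.

Form a graph $H$ from $G$ by identifying $u$ and $v$ whenever $\kappa(u)=\kappa(v)$ and $f_I(u)=f_I(v)$ for all $I$ containing this color. Adjacent vertices are never identified, so $G\to H$. Moreover $|V(H)|\le cN^{2^c}$. The image of a homomorphism from a member of $\cF$ to $H$ would use only colors from some set $I$ of size $p$. But $f_I$ induces a homomorphism to $H_I$ from the subgraph of $H$ on these colors. Thus $H$ is $\cF$-free.

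Finally, let $D$ be the disjoint union of all $\cF$-free graphs with at most $cN^{2^c}$ vertices, up to isomorphism. Then $D$ is $\cF$-free, because the members of $\cF$ are connected. We have shown that $G\to D$ for every $\cF$-free $G\in\cO_t$, so $D$ is a dual of $\cF$ on $\cO_t$.
\end{proof}

\section{Proofs of Corollary~\ref{cor:holes} and Theorem~\ref{thm:four}}

\begin{proof}[Proof of Corollary~\ref{cor:holes}]
For (1) we verify condition (3) of Theorem~\ref{thm:main}. Let $\varphi:F\to J$ with $F\in\cF$, and let $J'$ be the twist of $J$ along $(A,B,S)$.

Consider a closed walk of odd length in $J-A$ that traverses edges of $S$ an odd number of times. It enters and leaves each piece $V_b$ only through $b$, so its steps inside $J[B]$ form a closed walk. This walk has even length, and its length is at least $4$ because it uses some edge an odd number of times. The remaining steps split into closed walks inside the pieces, and one of these has odd length. Thus the original walk has length at least $7$, and $J$ contains a shorter closed walk of odd length.

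Put $F_0=F-\varphi^{-1}(A)$, and call an edge of $F_0$ \emph{crossed} if its image is in $S$. Suppose that every induced cycle of $F_0$ has an even number of crossed edges. The induced cycles generate the cycle space, so there is a map $\sigma:V(F_0)\to\Z_2$ that changes exactly along the crossed edges. Sending $v\in V(F_0)$ to $\varphi(v)_{\sigma(v)}$ and using $\varphi$ elsewhere gives $F\to J'$.

If all holes of $F$ have length $5$, then the induced cycles of $F_0$ have length $3$ or $5$, and the two previous paragraphs give $F\to J'$. If $F$ is an odd cycle, let $Z$ be a shortest odd cycle of $J$. The same two paragraphs, applied to the inclusion of $Z$ in $J$, give $Z\to J'$. Hence $F\to Z\to J'$.

For (2), let $B$ be the vertex set of an even hole of $F$, let $A=V(F)\setminus B$, and let $S$ consist of one edge of the hole. Let $F'$ be the twist of $F$ along $(A,B,S)$, with projection $\rho$. Since $F'\to F$, no other member of $\cF$ has a homomorphism to $F'$. Suppose that $\psi:F\to F'$. As $F$ is a core, $\rho\circ\psi$ is an automorphism, and after composing $\psi$ with its inverse we may assume that it is the identity. Then $\psi$ maps the hole onto a cycle of length $|B|$ in $\rho^{-1}(B)$. But $\rho^{-1}(B)$ induces a cycle of length $2|B|$. So $F'$ is $\cF$-free. By Lemma~\ref{lem:obstruction} with $s=3$, the set $\cF$ has no dual on $\cO_{|A|+3}$, and $|A|+3\le|V(F)|-1$.
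\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $t\le3$. Every graph in $\cO_t$ is bipartite, and so has a homomorphism to one of its subgraphs with at most two vertices. Hence, for any finite set $\cF$ of connected graphs, the disjoint union of the $\cF$-free graphs with at most two vertices is a dual.

Since $\cO_4\subseteq\cO_t$ for $t\ge4$, it remains to find a connected graph with no dual on $\cO_4$. For $a\in\{2,4,6\}$, let $T_a$ consist of three \emph{corners} and six internally disjoint paths, such that each two corners are joined by one path of length $a$ and one of length $13-a$. Only the corners have degree greater than $2$, so $T_a$ has no $K_4$-minor. Each pair of corners lies on a $13$-cycle, and every other odd cycle of $T_a$ has length $13+a$ or $39-3a$, which is greater than $13$.

Let $F$ be obtained from a $6$-cycle with vertex set $B$ by identifying three pairwise non-adjacent vertices of it with a corner of $T_2$, $T_4$ and $T_6$, respectively. Then $B$ is a base of $F$. Let $F'$ be the twist of $F$ along $(\emptyset,B,S)$, where $S$ consists of one edge of the $6$-cycle. So $F'$ is a $12$-cycle with six disjoint copies of graphs $T_a$ attached at alternate vertices. By Lemma~\ref{lem:obstruction} with $s=4$, it suffices to show that there is no homomorphism $\varphi:F\to F'$.

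Suppose there is one. The shortest odd cycles of $F'$ are the $13$-cycles in the six copies, and any two of them share at most one vertex. Thus $\varphi$ maps each of the three $13$-cycles of $T_a$ isomorphically onto one of these. If two of the three images coincide, then this cycle contains the images of all three corners, so the third image coincides with it as well. It then contains three vertices at pairwise distance $a$, which is impossible as $13\nmid 3a$. So the three images are distinct and pairwise intersecting. They therefore form a copy of some $T_{a'}$, with corners mapped to corners, and $a'=a$.

It follows that the three attachment vertices of $F$ are mapped into three different copies in $F'$. They are at pairwise distance $2$ in $F$. Hence the attachment vertices of these three copies are at pairwise distance at most $2$ on the $12$-cycle. No three of the six alternate vertices have this property, a contradiction.
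\end{proof}

\end{document}
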